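\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\rk}{rank}
\numberwithin{equation}{section}

\title[Property $(H)$ of $c_0$: an elementary proof]
{On the Failure of Property (H) for $c_0$: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rational Property~(H) asks for a uniformly continuous map from the unit
sphere of a Banach space to that of $\ell_2$ which has nonzero degree
along an increasing sequence of finite-dimensional subspaces with dense
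union. Kasparov and Yu asked whether $c_0$ has this property. Two
negative answers are known, one based on product Markov chains and one
on expanders of bounded degree. We give a shorter proof from first
principles. We write down finitely many unit vectors of $c_0$, indexed
by the square matrices over $\F_2$, and contract the given map by
averaging along the segments that end at these vectors. Parseval's
identity and the triangle inequality show that the average never
vanishes.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives a short proof that $c_0$ fails rational Property~$(H)$.
The proof consists of three lemmas, each proved in full. Its only
inputs are Parseval's identity on a finite group and the fact that a
null-homotopic map has degree zero. We first recall the problem and
its two known solutions, and then record what our argument says about
related questions of Gromov and Johnson.

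\subsection{The Kasparov--Yu problem}

Scalars are real throughout. The closed unit ball and the unit sphere
of a normed space $E$ are denoted by $B_E$ and $S_E$. For a map $F$
from $S_E$ to a normed space, put
\[
 \omega_F(t)=\sup\{\|F(a)-F(b)\|:a,b\in S_E,\ \|a-b\|\le t\}.
\]
Finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ of a Banach
space form a \emph{paving} if their union is dense.

\begin{definition}[\cite{KY}]
Let $X$ be an infinite-dimensional Banach space. Suppose that $(V_j)$
and $(H_j)$ are pavings of $X$ and $\ell_2$ with
$\dim V_j=\dim H_j\ge2$, that $V=\bigcup_jV_j$, and that
$\psi:S_V\to S_{\ell_2}$ is uniformly continuous and sends each
$S_{V_j}$ into $S_{H_j}$. If these data can be chosen so that all the
restrictions $S_{V_j}\to S_{H_j}$ have nonzero degree, then $X$ has
\emph{rational Property~$(H)$}. If the restrictions can be chosen to be
homeomorphisms, or maps of degree one, then $X$ has
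\emph{Property~$(H)$}.
\end{definition}

A countable group that embeds coarsely into a space with
Property~$(H)$ satisfies the Novikov conjecture \cite{KY}. Such spaces
include $\ell_p$ for $1\le p<\infty$ and, more generally, the separable
spaces whose spheres embed uniformly into a Hilbert space \cite{CWZ}.
Since every countable group embeds coarsely into $c_0$ \cite{Aharoni},
the following question was of particular interest.

\begin{problem}[Kasparov and Yu \cite{KY}]\label{prob:KY}
Is $c_0$ a space with Property~$(H)$, or at least with rational
Property~$(H)$?
\end{problem}

After partial results in \cite{BGLMPS1}, the problem was solved by
L.~Cheng, Q.~Cheng and Wang \cite[Theorem~1.1]{CCW} and, independently,
by Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht
\cite[Corollary~2]{BGLMPS2}. Their theorem is the one we reprove.

\begin{theorem}\label{thm:main}
Rational Property~$(H)$ fails for $c_0$, and hence so does
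Property~$(H)$.
\end{theorem}

The proof in \cite{CCW} uses degree to find a zero of an averaged map.
It then obtains a spectral gap for a product Markov chain from a
discrete Hardy inequality and tensorization, and proves a small-ball
estimate that is uniform in the center.

The proof in \cite{BGLMPS2} is the simplest that we know of and the
closest to ours. It applies to every space that equi-coarsely contains
a sequence of expanders of bounded degree, and it allows subspaces of
$L_1$ as targets. To reach $c_0$, it relies on the existence of such
expanders and on their $L_1$-valued Poincar\'e inequality. The embedded
graphs are then normalized by counting balls, truncating and
recentering \cite[Lemma~4]{BGLMPS2}, and the map is contracted in two
stages.

Here one explicit formula replaces the existence theorem for expanders
and the whole normalization, and the contraction has a single stage.
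We obtain Theorem~\ref{thm:main} in the following form, which contains
\cite[Theorem~3.3]{CCW}.

\begin{theorem}\label{thm:paving}
Let $(V_j)$ be a paving of $c_0$, and let $(H_j)$ be any Hilbert
spaces. If maps $F_j:S_{V_j}\to S_{H_j}$ satisfy
$\lim_{t\to0}\sup_j\omega_{F_j}(t)=0$, then $F_j$ is null-homotopic for
all large $j$.
\end{theorem}

\subsection{The questions of Gromov and Johnson}

Two finite-dimensional relatives of Problem~\ref{prob:KY} are also
treated in \cite{CCW}.

\begin{problem}[Gromov \cite{Gromov}; Johnson, see
{\cite[Problem~3]{CCW}}]\label{prob:GJ}
Must the Lipschitz constants of maps $S_{\ell_\infty^n}\to S_{\ell_2^n}$
of nonzero degree tend to infinity with $n$, even after stabilization by
Euclidean spheres? Must those of homeomorphisms
$B_{\ell_\infty^n}\to B_{\ell_2^n}$ do so?
\end{problem}

The same three lemmas show that they must.

\begin{theorem}\label{thm:lipschitz}
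Let $m\ge1$ and $n\ge2^{m^2}$, and let $Y$ be a closed connected
oriented manifold of dimension $d\ge0$. Suppose that
$F:S_{\ell_\infty^n}\times Y\to S_{\ell_2^{n+d}}$ is continuous, has
nonzero degree, and is $L$-Lipschitz in the first variable. Then
$L\ge(m-4)/32$. The same bound holds for an $L$-Lipschitz homeomorphism
of $B_{\ell_\infty^n}$ onto $B_{\ell_2^n}$.
\end{theorem}

This bound has order $\sqrt{\log n}$. The sharp asymptotic
$\frac12\log n$ is obtained in \cite[Theorems~1.2 and~1.3]{CCW} by a
separate argument, and we do not reprove it.

\subsection{Outline of the proofs}

We extend a sphere map $F$ homogeneously to a map $\Psi$ and consider
\[
 A_t(a)=\E_x\,\Psi\bigl((1-t)a+tz_x\bigr),\qquad 0\le t\le1,
\]
where the unit vectors $z_x$ are indexed by square matrices $x$ over
$\F_2$. This joins $F$ to a constant, so we need only show that it never
vanishes. A change of rank one in $x$ barely moves $z_x$, which makes
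the variance of the averaged vectors small. Adding the identity matrix
to $x$ reverses the sign of $z_x$, which makes their second moment at
least $1/4$. Their mean is therefore nonzero.

The idea of averaging translates of an extension of $F$ and controlling
the variance by a Poincar\'e inequality is due to
\cite{CCW,BGLMPS2}. Our $A_t$ is a variant of the homotopy in
\cite{BGLMPS2}, and the homogeneous extension is standard
\cite[Proposition~2.9]{OS}. Lemma~\ref{lem:variance} is also known: it
expresses the spectral gap of the bilinear forms graph, an expander of
unbounded degree whose spectrum was computed by Delsarte
\cite{Delsarte}. The probability bound in its proof is the one behind
Freivalds' test \cite{Freivalds}, and similar Fourier arguments appear
in the nonembeddability results of Khot and Naor \cite{KN}. The vectors
$z_x$ are an odd version of Fr\'echet's embedding of the rank metric.
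Our contribution is to bring this family to Problem~\ref{prob:KY} and
to use its antipodal symmetry in place of the small-ball and truncation
arguments.

Section~\ref{sec:matrices} proves the variance inequality and
constructs the vectors. Section~\ref{sec:homotopy} gives the homotopy
and proves Theorems~\ref{thm:paving} and~\ref{thm:main}.
Section~\ref{sec:lipschitz}, which is not needed for these two
theorems, proves Theorem~\ref{thm:lipschitz}.

\section{Binary matrices and antipodal families}\label{sec:matrices}

This section supplies the points over which we average. For $m\ge1$,
let $G_m$ be the additive group of $m\times m$ matrices over the field
$\F_2$ with two elements, and let $I$ be the identity matrix. Note that
$x+x=0$ for all $x\in G_m$. We write $x\sim x'$ when $\rk(x-x')\le1$,
and $\E_x$ for the uniform average over $x\in G_m$.

\subsection{A variance inequality}

Changes of rank one control the variance of a Hilbert-valued function
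on $G_m$, with a constant that does not depend on $m$.

\begin{lemma}\label{lem:variance}
Every map $h$ from $G_m$ to a Hilbert space satisfies
\begin{equation}\label{eq:variance}
 \E_x\|h(x)\|^2-\|\E_xh(x)\|^2\le\max_{x\sim x'}\|h(x)-h(x')\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Expand $h=\sum_{\xi\in G_m}\widehat h(\xi)\chi_\xi$ in the orthonormal
basis of characters $\chi_\xi(x)=(-1)^{\sum_{i,k}\xi_{ik}x_{ik}}$.
By Parseval's identity, the left side of \eqref{eq:variance} equals
$\sum_{\xi\ne0}\|\widehat h(\xi)\|^2$. For column vectors
$u,v\in\F_2^m$ we have $\chi_\xi(uv^T)=(-1)^{u^T\xi v}$, so Parseval's
identity also gives
\begin{equation}\label{eq:step}
 \E_x\|h(x+uv^T)-h(x)\|^2
 =4\sum_{\xi:\ u^T\xi v=1}\|\widehat h(\xi)\|^2.
\end{equation}
Choose $u$ and $v$ independently and uniformly. If $\xi\ne0$, then
$\xi v\ne0$ with probability at least $1/2$, and for each such $v$ we
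have $u^T\xi v=1$ with probability $1/2$. Hence the right side of
\eqref{eq:step} has expectation at least
$\sum_{\xi\ne0}\|\widehat h(\xi)\|^2$. Since $x+uv^T\sim x$, its left
side never exceeds the maximum in \eqref{eq:variance}.
\end{proof}

\subsection{Antipodal families in $c_0$}

Let $E$ be a normed space and $\delta>0$. A \emph{$\delta$-family} in
$S_E$ is a family $(z_x)_{x\in G_m}$ of unit vectors of $E$, for some
$m\ge1$, such that
\begin{equation}\label{eq:family}
 z_{x+I}=-z_x\quad(x\in G_m),\qquad
 \|z_x-z_{x'}\|\le\delta\quad(x\sim x').
\end{equation}

\begin{lemma}\label{lem:family}
If $n\ge2^{m^2}$, then $S_{\ell_\infty^n}$ contains a $(2/m)$-family.
If $V$ is a dense subspace of $c_0$, then $S_V$ contains a
$\delta$-family for every $\delta>0$.
\end{lemma}

\begin{proof}
Label the first $2^{m^2}$ coordinates by the matrices $y\in G_m$. Let
$z_x$ be the vector supported on these coordinates with
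\begin{equation}\label{eq:vectors}
 z_x(y)=\frac{\rk(x+y+I)-\rk(x+y)}{m}.
\end{equation}
All ranks lie in $[0,m]$ and $z_x(x)=1$, so $\|z_x\|_\infty=1$.
Replacing $x$ by $x+I$ interchanges the two ranks. Replacing $x$ by
$x'\sim x$ changes each of them by at most one. Thus \eqref{eq:family}
holds with $\delta=2/m$.

For the second assertion, take $m\ge3/\delta$ and view the $z_x$ as
elements of $c_0$. The set $S_V$ is dense in $S_{c_0}$. For one $x$ in
each pair $\{x,x+I\}$, choose $w_x\in S_V$ within $1/(2m)$ of $z_x$, and
put $w_{x+I}=-w_x$. Then $(w_x)$ is a $(3/m)$-family, and hence a
$\delta$-family.
\end{proof}

\section{A null-homotopy and the failure of Property $(H)$}
\label{sec:homotopy}

We now show that a $\delta$-family contracts every map into a Hilbert
sphere that oscillates little at scale $\delta$. Since the family is
finite, this applies to all large spaces of a paving of $c_0$.

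\subsection{The averaging homotopy}

We use the familiar inequality for nonzero vectors $p,q$,
\begin{equation}\label{eq:normalize}
 \left\|\frac p{\|p\|}-\frac q{\|q\|}\right\|
 \le\frac{\|p-q\|+\bigl|\|p\|-\|q\|\bigr|}{\|p\|}
 \le\frac{2\|p-q\|}{\|p\|}.
\end{equation}

\begin{lemma}\label{lem:homotopy}
Let $E$ be a normed space, $H$ a Hilbert space, and $F:S_E\to S_H$ a
continuous map. If $S_E$ contains a $\delta$-family and
$\delta+\omega_F(8\delta)<1/2$, then $F$ is null-homotopic.
\end{lemma}

\begin{proof}
Put $\Psi(0)=0$ and $\Psi(p)=\|p\|F(p/\|p\|)$ for $p\ne0$. This map is
continuous and preserves norms. Moreover,
\begin{equation}\label{eq:close}
 \|\Psi(p)-\Psi(q)\|<\tfrac12
 \qquad(p,q\in B_E,\ \|p-q\|\le\delta).
\end{equation}
Indeed, we may assume $\|q\|\le\|p\|$. If $q=0$ or $\|p\|<1/4$, the
left side is at most $\|p\|+\|q\|<1/2$. Otherwise $p/\|p\|$ and
$q/\|q\|$ are within $8\delta$ of each other by \eqref{eq:normalize},
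so the left side is at most
$(\|p\|-\|q\|)+\|q\|\,\omega_F(8\delta)\le\delta+\omega_F(8\delta)$.

Let $(z_x)_{x\in G_m}$ be the $\delta$-family, and define
\begin{equation}\label{eq:homotopy}
 A_t(a)=\E_x\,\Psi\bigl((1-t)a+tz_x\bigr)\in H
 \qquad(a\in S_E,\ 0\le t\le1).
\end{equation}
This is continuous in $(t,a)$, with $A_0=F$ and $A_1$ constant. If it
never vanishes, then $A_t/\|A_t\|$ is the required homotopy.

Fix $a$ and $t$, and write $p_x=(1-t)a+tz_x\in B_E$. By
\eqref{eq:family}, we have $p_x+p_{x+I}=2(1-t)a$ and
$p_x-p_{x+I}=2tz_x$. The triangle inequality gives
\[
 \|p_x\|+\|p_{x+I}\|\ge2\max\{1-t,t\}\ge1.
\]
Averaging over $x$ yields $\E_x\|p_x\|\ge1/2$, and therefore
$\E_x\|\Psi(p_x)\|^2\ge1/4$. On the other hand,
$\|p_x-p_{x'}\|\le\delta$ whenever $x\sim x'$. Applying
Lemma~\ref{lem:variance} to $h(x)=\Psi(p_x)$ and using
\eqref{eq:close}, we conclude that
\[
 \|A_t(a)\|^2\ge\frac14-\max_{x\sim x'}\|\Psi(p_x)-\Psi(p_{x'})\|^2>0.
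 \qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

It remains to combine the last two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Choose $\delta>0$ with $\delta+\sup_j\omega_{F_j}(8\delta)<1/2$. By
Lemma~\ref{lem:family}, the unit sphere of $\bigcup_jV_j$ contains a
$\delta$-family. This family is finite, so it lies in $S_{V_j}$ for all
large $j$. For these $j$, Lemma~\ref{lem:homotopy} shows that $F_j$ is
null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(V_j)$, $(H_j)$ and $\psi$ be data as in the definition, with
$X=c_0$. The restrictions $F_j:S_{V_j}\to S_{H_j}$ of $\psi$ satisfy
$\omega_{F_j}\le\omega_\psi$. By Theorem~\ref{thm:paving}, they are
null-homotopic for large $j$, and so have degree zero. This rules out
rational Property~$(H)$. It also rules out Property~$(H)$, because a
homeomorphism has degree $\pm1$.
\end{proof}

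The same proof covers every Banach space that contains the spaces
$\ell_\infty^n$ with uniformly bounded distortion, a case also treated
in \cite[Corollary~2]{BGLMPS2}. Indeed, if a linear map $U$ on
$\ell_\infty^{2^{m^2}}$ satisfies
$\|z\|_\infty\le\|Uz\|\le D\|z\|_\infty$, then \eqref{eq:normalize}
shows that the vectors $Uz_x/\|Uz_x\|$, with $z_x$ as in
\eqref{eq:vectors}, form a $(4D/m)$-family. This family can be moved
into any dense subspace as in Lemma~\ref{lem:family}.

\section{Lipschitz maps from the cube}\label{sec:lipschitz}

We finish with Problem~\ref{prob:GJ}. The homotopy \eqref{eq:homotopy}
is given by a formula, so it can carry a parameter.

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
Suppose that $L<(m-4)/32$, and put $\delta=2/m$. Then
$\delta+8L\delta<1/2$. Fix a $\delta$-family in $S_{\ell_\infty^n}$,
using Lemma~\ref{lem:family}, and apply \eqref{eq:homotopy} to
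$F(\,\cdot\,,y)$ for each $y\in Y$. The resulting vector $A_t(a,y)$ is
continuous in $(t,a,y)$, and it is nonzero by the proof of
Lemma~\ref{lem:homotopy}. Since $A_1(a,y)$ does not depend on $a$, the
map $F$ is homotopic to a map that factors through $Y$. As
$\dim Y<n+d-1$, such a map has degree zero, a contradiction.

By invariance of domain, a homeomorphism of $B_{\ell_\infty^n}$ onto
$B_{\ell_2^n}$ restricts to a homeomorphism of the unit spheres. This
restriction has degree $\pm1$, so the last assertion follows by taking
$Y$ to be a point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aharoni}
I.~Aharoni,
\emph{Every separable metric space is Lipschitz equivalent to a subset
of $c_0^+$},
Israel J. Math. \textbf{19} (1974), 284--291.

\bibitem{BGLMPS1}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a and
Th.~Schlumprecht,
\emph{On the uniform continuity of homeomorphisms between the spheres of
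$\ell_\infty^k$ and $\ell_1^k$},
arXiv:2512.14966 (2025).

\bibitem{BGLMPS2}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a and
Th.~Schlumprecht,
\emph{Expanders prevent Property (H)},
arXiv:2609.22416 (2026).

\bibitem{CCW}
L.~Cheng, Q.~Cheng and Y.~Wang,
\emph{On Property (H) of $c_0$ and Lipschitz problems of Gromov and
Johnson},
arXiv:2609.15817 (2026).

\bibitem{CWZ}
Q.~Cheng, Y.~Wang and Y.~Zhang,
\emph{Uniform embeddings of Banach space spheres into Hilbert spaces and
Property (H)},
arXiv:2610.06543 (2026).

\bibitem{Delsarte}
Ph.~Delsarte,
\emph{Bilinear forms over a finite field, with applications to coding
theory},
J. Combin. Theory Ser. A \textbf{25} (1978), 226--241.

\bibitem{Freivalds}
R.~Freivalds,
\emph{Probabilistic machines can use less running time},
Information Processing 77, North-Holland, 1977, 839--842.

\bibitem{Gromov}
M.~Gromov,
\emph{Spaces and questions},
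Geom. Funct. Anal., Special Volume (2000), Part~I, 118--161.

\bibitem{KY}
G.~Kasparov and G.~Yu,
\emph{The Novikov conjecture and geometry of Banach spaces},
Geom. Topol. \textbf{16} (2012), 1859--1880.

\bibitem{KN}
S.~Khot and A.~Naor,
\emph{Nonembeddability theorems via Fourier analysis},
Math. Ann. \textbf{334} (2006), 821--852.

\bibitem{OS}
E.~Odell and Th.~Schlumprecht,
\emph{The distortion problem},
Acta Math. \textbf{173} (1994), 259--281.

\end{thebibliography}

\end{document}
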